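\documentclass[12pt]{article}
\usepackage{amssymb}\usepackage{amsmath}\usepackage{amsthm}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Self-embeddings of computable linear orders up to isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a computable linear order has a computable copy with no computable nontrivial self-embedding if and only if it has a computable copy into which the rationals do not embed computably. In particular, every scattered computable linear order has such a copy. We also show that no characterization of lower complexity is possible: the class of these orders is $\Sigma^1_1$-complete. These results settle the characterization problem left open by Downey, Kastermans and Lempp and by Moses.
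\end{abstract}

\section{Introduction}
\label{intro}

This article concerns the order types whose self-embeddings cannot all be hidden by a choice of computable presentation. We start with the order theoretic notions that we need.

\begin{defn}
A \textbf{self-embedding} of a linear order $L$ is a strictly increasing map from $L$ to $L$. It is \textbf{nontrivial} if it is not the identity. Two points are in the same \textbf{block} if only finitely many points lie between them. An interval is \textbf{strongly $\eta$-like} if it is infinite and there is a finite bound on the sizes of its blocks. $L$ is \textbf{scattered} if $\Q$ does not embed into $L$. A computable linear order is \textbf{computably scattered} if there is no computable embedding of $\Q$ into it.
\end{defn}

Dushnik and Miller \cite{dus:40} proved that all countably infinite linear orders have nontrivial self-embeddings. Their theorem is not effective. Hay and Rosenstein (see \cite{ros:82}) built a computable copy of $\om$ with no computable nontrivial self-embedding, and the degrees needed to find self-embeddings were studied by Downey and Lempp \cite{dow:99} and by Downey, Jockusch and Miller \cite{dow:06}. Such examples depend on the presentation, since Moses \cite{mos:11} showed that every infinite computable linear order has some computable copy with a computable nontrivial self-embedding. For order types, the relevant notion is the following.

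\begin{defn}
A computable linear order is \textbf{intrinsically self-embeddable} if each of its computable copies has a computable nontrivial self-embedding.
\end{defn}

The problem of characterizing these orders dates from the 1980s; see Kierstead \cite{kie:87}, Downey and Moses \cite{dow:89} and the survey \cite{dow:98}. An order with a strongly $\eta$-like interval is intrinsically self-embeddable, and the converse was conjectured. Downey, Kastermans and Lempp \cite{dow:09} proved the converse for $\eta$-like orders, whose blocks are finite and densely ordered. Moses \cite{mos:11} extended it to all orders whose blocks are densely ordered. Both papers record the general characterization as open, and neither theorem applies to an order with two adjacent blocks. (For the related conjecture of Kierstead on $\Pi^0_1$ automorphisms, see Ng and Zubkov \cite{ng:19}.)

Our approach comes from the work of Binns, Kjos-Hanssen, Lerman, Schmerl and Solomon \cite{bin:08} on computable trees. They iterate a self-embedding to obtain a sequence of finite pieces, each of which must fit into the next. They then enlarge one piece until it no longer fits, so that either the self-embedding fails or the next piece is forced to grow \cite[Section 3]{bin:08}. For their type 3 trees, self-embeddings have a different source, namely a copy of the universal tree $2^{<\om}$ \cite[Lemma 2.6]{bin:08}. In our setting the isomorphism type is prescribed, so each point used to enlarge a piece must be paid for by a point of the given order. We use the forced growth as the payment. We show that if a self-embedding survives this process forever, then the process enumerates a copy of the universal order $\Q$.

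In Section \ref{sec:scat}, we carry out this plan and prove that every computably scattered order has a computable copy with no computable nontrivial self-embedding. Hence \emph{an order is intrinsically self-embeddable if and only if $\Q$ embeds computably into each of its computable copies}. In particular, the conjectured criterion is correct for all scattered orders.

It is natural to ask whether the quantifier over copies can be removed from this characterization. Sections \ref{sec:test} and \ref{sec:sums} contain the tools for showing that it cannot. In Section \ref{sec:index}, we prove that \emph{the index set of the intrinsically self-embeddable orders is $\Pi^1_1$-complete}. Thus no arithmetical or hyperarithmetical condition, the conjectured one included, describes the whole class. Moreover, some orders have copies without computable nontrivial self-embeddings, but only copies to which they are not hyperarithmetically isomorphic.

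The proof of completeness borrows from several sources. The use of index sets to rule out classifications follows Goncharov and Knight \cite{gon:02}. Locating an interval of an opposing order by its surroundings and then diagonalizing inside it is the method of Jockusch and Soare \cite{joc:91}. The overall scheme of Section \ref{sec:index}, in which temporary labels drive part of an opposing structure toward a Harrison order, is modeled on the completeness proofs for computable categoricity by Downey, Kach, Lempp, Lewis-Pye, Montalb\'an and Turetsky \cite{dow:15} and for decidable presentability by Harrison-Trainor \cite{har:18}.

We use the notation of Soare \cite{soa:book} for computability theory and of Rosenstein \cite{ros:82} for linear orders. Thus $\om^*$, $\zeta$ and $\eta$ are the types of the negative integers, the integers and the rationals, and $X\cdot Y$ is the result of replacing each point of $Y$ by a copy of $X$. The empty string is $\lambda$. We often use the fact that a densely ordered c.e.~subset with at least two points yields a computable embedding of $\Q$.

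\section{Computably scattered orders}
\label{sec:scat}

In this section we show that a computable copy of $\Q$ is the only obstacle to removing all computable nontrivial self-embeddings.

\begin{thm}
\label{thm:main}
Let $L$ be an infinite computable linear order which is computably scattered. There is a computable linear order $M$, isomorphic to $L$ by a $\Delta^0_2$ map, which has no computable nontrivial self-embedding.
\end{thm}

Assume that the domain of $L$ is $\om$, and let $L_s$ be its restriction to $\{0,\ldots,s-1\}$. We build orders $M_0\subseteq M_1\subseteq\cdots$ on the same finite sets. Let $h_s:M_s\to L_s$ be the unique isomorphism. We drop the subscripts when we mean the current values.

The only decision at stage $s+1$ is where to put the new point $s$ in $M$. We \emph{copy} it if we give it the position that it has in $L_{s+1}$. A strategy may instead \emph{divert} it to a position of its own choice. Counting predecessors gives the effect on $h$.

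\begin{lem}
\label{lem:rank}
Let $u\in M_s$. If the new point is on the same side of $u$ in $M$ as it is of $h_s(u)$ in $L$, then $h_{s+1}(u)=h_s(u)$. If it is to the left of $u$ in $M$ and to the right of $h_s(u)$ in $L$, then $h_{s+1}(u)$ is the immediate successor of $h_s(u)$ in $L_{s+1}$. \qed
\end{lem}

We first describe informally how to treat one potential self-embedding $g$ which moves points to the right. We work with three regions of $M$: a source, its image under $g$, and its image under $g^2$. We try to build a dense set in the source. If $h$ does not move too far on the third region, then applying $h\circ g^2$ will enumerate a dense subset of $L$.

A point which appears to the left of the third region can be diverted to the source without moving $h$ on the third region. If such points stop appearing, we use points from the right to make an interval of the source larger than its image. Then either $g$ fails or more points appear on the left. This step does shift $h$ on the third region, by at most the size of an interval in the second region. However, if $g$ is an embedding, the corresponding intervals of the third region are at least that large, and they absorb the shift.

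We now give the details. Requirement $R_e$ is responsible for $g=\varphi_e$. When $R_e$ is started, it receives a finite set $P_e\subseteq M$. This set consists of the numbers less than $e$, their preimages under the current $h$, and all points which, for some $i<e$, belong to $P_i$ or are protected by a strategy of $R_i$. The set $P_e$ cuts $M$ into finitely many open intervals, possibly empty, which we call the \emph{zones} of $R_e$. Each zone $Y$ corresponds to an interval $Y^L$ of $L$ cut out by $h(P_e)$. The requirement runs one copy of the following strategy in each zone. Restarting $R_e$ cancels these strategies and redefines $P_e$.

\medskip

\textit{Strategy for the zone $Y$.} Wait for a \emph{seed}, that is, for points $x,y,z$ such that
\[
x,\ y,\ z,\ g(x),\ g(y),\ g(z),\ g^2(x),\ g^2(y),\ g^2(z)
\]
are defined, lie in $Y$ and form a strictly monotone sequence. We assume that the sequence increases. (If it decreases, then the strategy and our analysis of it read both $L$ and $M$ backwards.) Set $(x_\lambda,y_\lambda,z_\lambda)=(x,y,z)$ and $c=g^2(x)$.

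The strategy now proceeds in rounds $n=0,1,\ldots$. Before round $n$, it has defined points $x_\sigma<y_\sigma<z_\sigma$ in $[x_\lambda,z_\lambda]$ for all binary strings $\sigma$ of length at most $n$. It waits until $g$ and $g^2$ are defined and strictly increasing on the set of these points, with values in the current $M$. It then \emph{opens} round $n$ by protecting the images of these points under $g^2$ and recording the current values
\[
p_\sigma=h(g^2(x_\sigma)),\qquad q_\sigma=h(g^2(z_\sigma))\qquad\text{for }|\sigma|=n,
\]
\[
N=\min_{|\sigma|=n}\bigl|\,(g(y_\sigma),g(z_\sigma)]\,\bigr|.
\]
Let $\rho$ be a string of length $n$ at which the minimum is attained. Notice that the intervals $(g(y_\sigma),g(z_\sigma)]$ lie strictly between $z_\lambda$ and $c$, and that all protected points lie in $[c,g^2(z_\lambda)]$. While the round is open, the strategy asks to divert the new point in two cases.

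\begin{enumerate}
\item[(a)] The new point lies in $Y^L$ to the left of $h(c)$. Divert it into an interval $(x_\sigma,y_\sigma)$, $|\sigma|=n$, which has received fewer than six points under this clause in this round. Once all of these intervals have received six points, name the six points for $\sigma$
\[
x_{\sigma0}<y_{\sigma0}<z_{\sigma0}<x_{\sigma1}<y_{\sigma1}<z_{\sigma1}
\]
and close the round.

\item[(b)] The new point lies in $Y^L$ to the right of $h(c)$, this clause has been used fewer than $N$ times in this round, and $|(g^2(y_\sigma),g^2(z_\sigma)]|\geq N$ for all $\sigma$ of length $n$. Divert it into $(y_\rho,z_\rho)$.
\end{enumerate}

\textit{Construction.} Start $R_0$ at stage $0$. Stage $s+1$ has three steps. First, if a strategy of some $R_e$ asks to divert the new point, obey the request with the least $e$. (At most one strategy of $R_e$ can ask.) If there is no request, copy the point. Second, if some strategy can choose a seed or open a round using computations of at most $s$ steps, take the least $e$ for which $R_e$ has such strategies and let them do so. Third, start $R_{s+1}$. Immediately after any action of $R_e$, restart all running $R_j$ with $j>e$, in increasing order.

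\begin{lem}
\label{lem:protect}
Until $R_e$ is restarted, $h$ does not change on $P_e$. During this time, if $u$ is protected by a strategy $S$ of $R_e$, then $h(u)$ can change only when $S$ uses clause (b), and then only by moving to its immediate successor in the current $L$.
\end{lem}

\begin{proof}
No $R_i$ with $i<e$ acts during this time. By Lemma \ref{lem:rank} and induction on stages, a diversion by a strategy of $R_j$, $j\geq e$, fixes $h$ outside the zone of that strategy. This zone misses $P_e$, and it misses $u$ unless the strategy is $S$. The strategy $S$ always puts the new point to the left of $c\leq u$. Under (a), the new point is also to the left of $h(c)\leq h(u)$ in $L$. Now apply Lemma \ref{lem:rank}.
\end{proof}

\begin{lem}
\label{lem:rounds}
A strategy which is never canceled opens only finitely many rounds.
\end{lem}

\begin{proof}
Suppose that it opens every round. Then $p_\sigma$ and $q_\sigma$ are computable functions of $\sigma$. Fix $\sigma$ of length $n$, and consider the period from the opening of round $n$ to the opening of round $n+1$.

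By Lemma \ref{lem:protect}, $h(g^2(x_\sigma))\geq p_\sigma$ throughout this period. We claim that also $h(g^2(y_\sigma))\leq q_\sigma$. Until (b) is first used in round $n$, we have $h(g^2(z_\sigma))=q_\sigma$. Therefore, just before this first use, the current $L$ has at least $N$ points in $(h(g^2(y_\sigma)),q_\sigma]$. Each use of (b) lowers this number by at most one, nothing else lowers it, and (b) is used at most $N$ times. The claim follows.

The six points named for $\sigma$ lie strictly between $x_\sigma$ and $y_\sigma$. Hence, when round $n+1$ opens, we obtain
\[
p_\sigma<p_{\sigma0}<q_{\sigma0}<p_{\sigma1}<q_{\sigma1}<q_\sigma.
\]
Thus $q_{\sigma0}$ is above $q_{\tau0}$ whenever $\tau\supseteq\sigma0$ and below $q_{\tau0}$ whenever $\tau\supseteq\sigma1$. The c.e.~set $\{q_{\sigma0}\mid\sigma\in2^{<\om}\}$ therefore has order type $\eta$, contrary to the hypothesis on $L$.
\end{proof}

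\begin{lem}
Each $R_e$ is restarted finitely often, and $h_s$ converges to an isomorphism from $M=\bigcup_sM_s$ onto $L$.
\end{lem}

\begin{proof}
Round $n$ of a strategy involves at most $6\cdot2^n+N$ diversions. By Lemma \ref{lem:rounds}, a requirement therefore acts finitely often after its last restart, and the first claim follows by induction. After the last restart of $R_e$, Lemma \ref{lem:protect} shows that both $h$ and $h^{-1}$ are constant on the numbers less than $e$.
\end{proof}

\begin{lem}
$M$ has no computable nontrivial self-embedding.
\end{lem}

\begin{proof}
Suppose that $f$ is one, fix $a$ with $f(a)\neq a$, and let $g=\varphi_e=f^3$. The sequence $a,f(a),f^2(a),\ldots$ is strictly monotone, so a tail of it lies in one of the final zones $Y$ of $R_e$. Hence $Y$ and $Y^L$ are infinite. Nine consecutive terms of this tail give a seed, so the strategy for $Y$ eventually chooses some seed. Since $g$ is a self-embedding, the strategy never waits forever to open a round. By Lemma \ref{lem:rounds}, some round $n$ stays open forever.

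No point enters the interval $(z_\lambda,c)$ of $M$ while this round is open. Indeed, a new point in $Y^L$ to the left of $h(c)$ is diverted under (a), and the strategy puts all points that it diverts to the left of $z_\lambda$. Any other new point is placed outside $Y$ or to the right of the protected point $c$. Therefore, in $M$, each interval $(g(y_\sigma),g(z_\sigma)]$ with $|\sigma|=n$ has at least $N$ points, and the interval for $\rho$ has exactly $N$.

Since $g$ is an embedding, each $(g^2(y_\sigma),g^2(z_\sigma)]$ eventually has at least $N$ points. Infinitely many new points appear in $Y^L$, and only finitely many of them fall under (a). Hence (b) is used $N$ times. Now $(y_\rho,z_\rho]$ has more than $N$ points, and $g$ cannot map it injectively into $(g(y_\rho),g(z_\rho)]$.
\end{proof}

Theorem \ref{thm:main} is now proved, and the characterization follows.

\begin{cor}
\label{cor:char}
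The following are equivalent for an infinite computable linear order $L$.
\begin{enumerate}
\item $L$ is intrinsically self-embeddable.
\item $\Q$ embeds computably into every computable copy of $L$.
\item Every computable copy of $L$ has a computable self-embedding which is not onto.
\end{enumerate}
\end{cor}

\begin{proof}
To see that 1 implies 2, apply Theorem \ref{thm:main} to a computably scattered copy, if there is one. To see that 2 implies 3, embed the given copy computably into the positive rationals and compose with the embedding of $\Q$. Clearly 3 implies 1.
\end{proof}

\begin{cor}
Every scattered computable linear order has a computable copy with no computable nontrivial self-embedding. \qed
\end{cor}

\section{Test intervals}
\label{sec:test}

We now take the other side and try to force an opposing order to contain a computable copy of $\Q$. In this section we do so for a single interval whose location is known only to $0''$.

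An \textbf{enumerated order} is the union of a computable increasing sequence of finite linear orders. Fix an effective list $E_0,E_1,\ldots$ of these. Every computable linear order is on the list, and every infinite $E_e$ is uniformly computably isomorphic to a computable order with domain $\om$. We therefore apply our terminology to enumerated orders as well. A \textbf{description} is an oracle program which, when run with oracle $0''$, either diverges or outputs the index of an enumerated order.

\begin{lem}
\label{lem:guess}
From a description we can compute a sequence of enumerated orders $X_0,X_1,\ldots$ and a sequence of numbers $k_0,k_1,\ldots$ with the following properties. If the description diverges, then no number occurs infinitely often among the $k_s$. If it converges, then exactly one number $k$ occurs infinitely often, and $X_k$ is the order described.
\end{lem}

\begin{proof}
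Take $\{i\mid W_i\text{ is finite}\}$ as the oracle. A \emph{guess} consists of a finite sequence of queries and answers on which the program halts, together with a proposed value of $|W_i|$ for each query $i$ which is answered ``finite.'' Let $X_k$ be the output of the guess with code $k$, and let $X_k$ be empty if $k$ is not a code. Call a guess correct if its proposed sizes are right and $W_i$ is infinite for all its other queries. There is one correct guess if the description converges and none otherwise. Correctness is $\Pi^0_2$, so it has the form $\exists^\infty t\,R(k,t)$ with $R$ computable. List $k$ once for each $t$ such that $t=0$ or $R(k,t)$.
\end{proof}

From now on, $\Phi$ denotes the standard computable copy of $\zeta\cdot\eta$.

\begin{thm}
\label{thm:test}
From a description we can compute an enumerated order $I$ with the following properties. If the description diverges, then $I\cong\om+\om^*$. If it describes an infinite order $J$, then one of the following holds, and $0''$ can uniformly decide which.
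\begin{enumerate}
\item[(i)] $I$ is scattered, its finite blocks have even size, and $J$ does not embed into $I$.
\item[(ii)] $I\cong\om+\Phi+\om^*$, and $J$ is not computably scattered.
\end{enumerate}
\end{thm}

We build an order $K$, and we obtain $I$ by replacing each point of $K$ with two adjacent points. The plan is to enumerate a dense subset of $J$ by repeatedly bisecting intervals. Suppose that some interval $[x,y]$ stops growing before it is large enough to bisect. We then arrange that all but a few points of $I$ have fewer predecessors than $x$ or fewer successors than $y$. This leaves no room in $I$ for $[x,y]$.

Fix $X_k$ and $k_s$ as in Lemma \ref{lem:guess}. At each stage, $K$ is finite and has a distinguished pair of adjacent points, called the \emph{gap}. Initially $K$ has two points, and new points are always the least unused numbers. We begin stage $s$ by inserting two points into the gap and making them the new gap. We then cancel the runs (described next) of all $k>k_s$. If $k_s$ has no run, we start one. Otherwise its run takes one step.

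\medskip

\textit{A run for $k$.} The run maintains disjoint intervals of $K$, called \emph{clusters}. It starts with two clusters, namely the two parts into which the gap divides $K$. Let $m_0$ be the size of $K$ at this time, and put
\[
m_{n+1}=m_n+2n+5,\qquad d_n=2m_n+1.
\]
The run waits until $X_k$ has at least $d_0$ points, and lets $Q_0$ consist of the least and greatest points seen so far. It then goes through phases $n=0,1,\ldots$. During phase $n$ there are $n+2$ clusters with $m_n$ points in total. There is also a finite set $Q_n\subseteq X_k$ such that $|[x,y]|\geq d_n$ whenever $x<y$ are neighbors in $Q_n$. A step in phase $n$ has two cases.

\begin{description}
\item[Case 1.] Some neighbors $x<y$ in $Q_n$ currently satisfy $|[x,y]|<2d_{n+1}$. Take the leftmost such pair. Let $l$ be half the current number of points of $X_k$ below $x$, and let $r$ be half the number above $y$, both rounded down. Insert points into the gap until $|K|>l+r+m_n$. Call a point of $K$ \emph{free} if it is not among the first $l$ or the last $r$. There are more than $m_n$ free points, so two of them do not share a cluster. Take the first such pair in a fixed enumeration of all pairs of numbers. In the closed interval that they bound, choose two adjacent points which do not share a cluster, and make these the gap.

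\item[Case 2.] Otherwise, the phase ends. Form $Q_{n+1}$ by adding, for each pair of neighbors $x<y$, a point $w$ between them with $|[x,w]|,|[w,y]|\geq d_{n+1}$. Make the numerically least unclustered point of $K$ into a new cluster. Extend every cluster by a new point at each end, except at the two ends of $K$. Put a new unclustered point between each two consecutive clusters. Finally, move the gap to two adjacent points which do not share a cluster.
\end{description}

Case 2 adds $1+2(n+3)-2=2n+5$ clustered points, as required. We turn to the verification.

\begin{lem}
\label{lem:confine}
Suppose that every run which starts or takes a step at one of the stages $s+1,\ldots,t$ was started after stage $s$. Then during these stages, all new points and all positions of the gap lie in the closed interval bounded by the first two points added at stage $s+1$.
\end{lem}

\begin{proof}
A run never adds a point or moves the gap inside one of its clusters, and it never adds a point beyond the ends of $K$. Thus it works entirely within the gap at which it started. The lemma follows by induction on the stage.
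\end{proof}

\begin{lem}
If the description diverges, then $I\cong\om+\om^*$.
\end{lem}

\begin{proof}
Since $k_s\to\infty$, there are infinitely many $s$ such that $k_t>k_s$ for all $t>s$. For such an $s$, Lemma \ref{lem:confine} applies to every $t$. So the points on the left side of the gap at the end of stage $s$ form an initial segment of the final $K$, and those on the right side form a final segment. Both segments grow between one such stage and the next, and together these segments exhaust $K$. Hence $K\cong I\cong\om+\om^*$.
\end{proof}

Now assume that the description gives an infinite order $J=X_k$, where $k$ occurs infinitely often. Some run of $k$ is never canceled, and we consider only this run. It reaches phase $0$ because $J$ is infinite. By Lemma \ref{lem:confine}, all points added between two of its steps lie in the gap which it left. In particular, its clusters remain intervals.

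\begin{lem}
If some phase never ends, then (i) holds.
\end{lem}

\begin{proof}
Let $n$ be this phase. From some step on, Case 1 always uses the same pair $x<y$, and $[x,y]$ is finite. Consider only these steps. The numbers $l$ and $r$ do not decrease, and $l+r\to\infty$ because $J$ is infinite. Since the gap is always left between free points, a point which is once among the first $l$ never gets a new predecessor. The same holds on the right. Thus $K=K_0+K_1+K_2$, where $K_0$ consists of the points which are eventually among the first $l$, $K_2$ consists of those eventually among the last $r$, and $K_1$ consists of those which stay free.

We claim that $|K_1|\leq m_n$. If not, let $v<w$ be the first pair from $K_1$ which does not share a cluster. Each earlier pair of distinct numbers either shares a cluster or has a member which ceases to be free. So from some step on, the run always selects $v$ and $w$. After that, no point is added to the left of $v$ or to the right of $w$. Since $l+r\to\infty$, one of $v$ and $w$ ceases to be free, which is a contradiction.

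Let $I=I_0+I_1+I_2$ be the corresponding decomposition. Each point of $I_0$ has finitely many predecessors, and it has fewer than $x$ has in $J$. Similarly, each point of $I_2$ has finitely many successors, and fewer than $y$ has. An embedding of $J$ into $I$ would therefore send $[x,y]$ into $I_1$. This is impossible because $|I_1|\leq2m_n<d_n\leq|[x,y]|$. The decomposition also shows that $I$ is scattered. Its finite blocks have even size because every point of $K$ was doubled.
\end{proof}

\begin{lem}
If every phase ends, then (ii) holds.
\end{lem}

\begin{proof}
The set $\bigcup_nQ_n$ is a densely ordered c.e.~subset of $J$. Every point of $K$ eventually joins a cluster. In the limit, the first cluster has type $\om$, the last has type $\om^*$, and the others have type $\zeta$. A point which is inserted unclustered between two clusters later founds a cluster of its own, so the clusters are densely ordered. Hence $K\cong I\cong\om+\Phi+\om^*$.
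\end{proof}

Finally, $0''$ can find $k$ and decide whether runs of $k$ end infinitely many phases. This proves Theorem \ref{thm:test}.

\section{Sums with absent terms}
\label{sec:sums}

In this section we show how to assemble orders whose parts are chosen by $0''$. For a linear order $X$, put
\[
[X]=\Phi+\om^*+X+\om+\Phi.
\]
Suppose that $Z$ is a nonempty computable linear order and that a description is computably assigned to each $z\in Z$. If the description for $z$ gives an order $X$, let $G_z=[X]$ and call this term \emph{present}. If it diverges, let $G_z=\Phi$ and call the term \emph{absent}. We call $\sum_{z\in Z}G_z$ a \textbf{described sum}.

Since $\Phi\cdot V\cong\Phi$ for every nonempty countable $V$, an interval of absent terms next to a present term is absorbed by that term. We use this fact below without comment. The second part of the next theorem is proved by a finite injury argument which merges blocks, in the manner of Downey and Moses \cite{dow:89}.

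\begin{thm}
\label{thm:sum}
Every described sum has a computable copy, which can be found uniformly. If all the orders given by its descriptions are scattered, then it has a computably scattered computable copy.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:guess} to the description for $z$. Let $X_k'$ be obtained by running the enumeration of $X_k$ for one more step each time $k$ occurs among the $k_s$. Consider the enumerated order
\begin{equation}
\label{eq:term}
\sum_{k\in\om}(\Phi+\om^*+X_k'+\om).
\end{equation}
If $k$ occurs finitely often, then $\om^*+X_k'+\om\cong\zeta$. Since $(\Phi+\zeta)\cdot\om\cong\Phi$ and $(\Phi+\zeta)\cdot k+\Phi\cong\Phi$, the order (\ref{eq:term}) is a copy of $G_z$. Summing over $Z$ gives a computable copy $L$ of the described sum, and we may take its domain to be $\om$.

Now assume that the described orders are scattered. Let $\iota_0,\iota_1,\ldots$ be uniformly computable isomorphisms from $\mathbb{Z}$ onto the blocks of the copies of $\Phi$ displayed in (\ref{eq:term}), for all $z$. These blocks and the intervals $\om^*+X_k'+\om$ partition $L$ into scattered intervals. Between any two of these intervals lies the range of some $\iota_j$. Hence every interval of $L$ which is not scattered contains such a range.

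We build finite orders $M_s$ and embeddings $h_s:M_s\to L$ to meet the requirements
\[
N_e:\ \varphi_e\text{ is not an embedding of }\Q\text{ into }M.
\]
A requirement may hold two points as witnesses. At stage $s+1$, let $P_e$ consist of the witnesses of all $N_i$ with $i<e$, together with all $x\in M_s$ such that $x$ or $h_s(x)$ is numerically less than $e$. We say that $N_e$, for $e\leq s$, \emph{needs attention} if it has no witnesses and there are $j\leq s$ and an interval $Y$ of $M_s$, maximal among those missing $P_e$, such that
\begin{enumerate}
\item $Y$ contains two distinct values of $\varphi_{e,s}$, and
\item $h_s$ remains an embedding if it is redefined to send the points of $Y$, in order, to $\iota_j(1),\ldots,\iota_j(|Y|)$.
\end{enumerate}
For the least such $e$, if there is one, redefine $h$ in this way, make the two values the witnesses of $N_e$, and cancel all witnesses of lower priority. In any case, end the stage by adding the least unused number to $M$ as a preimage of the least number outside the range of $h$.

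Each $N_e$ acts at most once after the requirements of higher priority have stopped. From that time on, $h$ is not changed on $P_e$. It follows that each $P_e$ reaches a finite limit and that $h_s$ converges to an isomorphism $h$ from $M=\bigcup_sM_s$ onto $L$.

Suppose that $\varphi_e$ embeds $\Q$ into $M$. Choose rationals $r<r'$ such that $[\varphi_e(r),\varphi_e(r')]$ misses the final $P_e$. The image of this interval under $h$ contains the range of some $\iota_j$. So $N_e$ needs attention at every late stage at which it has no witnesses, and therefore it acquires permanent witnesses. The map $h$ sends these into one block of $L$. But infinitely many points lie between any two values of an embedding of $\Q$, so we have a contradiction.
\end{proof}

\section{The index set}
\label{sec:index}

Corollary \ref{cor:char} characterizes the intrinsically self-embeddable orders by a $\Pi^1_1$ condition. The next theorem shows that this complexity cannot be lowered.

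\begin{thm}
\label{thm:complete}
The set $\{e\mid E_e\text{ is intrinsically self-embeddable}\}$ is $\Pi^1_1$-complete.
\end{thm}

The set is $\Pi^1_1$ because isomorphism is $\Sigma^1_1$ and the existence of a computable nontrivial self-embedding is arithmetical. For hardness, we use the following standard consequence of the work of Harrison \cite{har:68}; see \cite{gon:02} or \cite{har:18}.

\begin{lem}
\label{lem:harrison}
For every $\Pi^1_1$ set $S$, there is a uniformly computable sequence of linear orders $V_i$ such that $V_i$ is a well order if $i\in S$, and $V_i$ has the Harrison type $\om_1^{CK}\cdot(1+\eta)$ if $i\notin S$.
\end{lem}

Fix $V=V_i$. We build, uniformly in $V$, two described sums $A=\sum_{e\in\om}A_e$ and $B=\sum_{e\in\om}B_e$. The order $B$ will always have a computably scattered copy. If $V$ has the Harrison type, we will have $A\cong B$. If $V$ is a well order, then $A_e$ will prevent $E_e$ from being a computably scattered copy of $A$.

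The idea is as follows. The summand $A_e$ displays a test interval followed by a finite pattern. When $E_e$ shows the same configuration, we apply Theorem \ref{thm:test} to its version of the test interval, and we display a new test interval and a larger pattern farther to the right. If $E_e$ is computably scattered, its configuration no longer matches the old one and must be matched with the new one. In this way part of $E_e$ is driven to the right forever, and on the way it acquires a descending sequence. The final segment of $A_e$ can hold this sequence only if $V$ is not a well order.

\medskip

\textit{The patterns.} We use orders whose points are colored with the colors $\ast,\square,0,1,2,\ldots$. Let $D$ be a computable copy of $\Q$ colored with $1,2,3,\ldots$ so that each of these colors is dense. For a linear order $X$, let $\widehat X$ be obtained by replacing each point with a point of color $\ast$ followed by a copy of $D$.

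Fix a computable order $H$ of the Harrison type which has a computable descending sequence. (If $H_0$ is any computable order of this type, then $H_0+H_0\cdot\om^*$ will do.) Put
\[
Z=\widehat H,\qquad U=(\square+\widehat V)\cdot\om,
\]
where $\square$ stands for one point of that color. Choose a computable sequence
\[
t_1>u_1>t_2>u_2>\cdots
\]
in $Z$ such that $t_n$ has color $n$ and $u_n$ has color $\ast$.

Call a point of $Z$ or $U$ \emph{$n$-small} if its code is less than $n$ and its color is $\ast$, $\square$ or a number less than $n-1$. For $n\geq1$, let $U_n$ consist of the $n$-small points of $U$, and let $F_n$ consist of the $n$-small points of $Z$ together with $t_1,u_1,\ldots,t_n,u_n$. Let $F_0$ be a single point of color $0$. These finite colored orders have the following properties.
\begin{itemize}
\item[I.] $F_1\subseteq F_2\subseteq\cdots$ has union $Z$, and $U_1\subseteq U_2\subseteq\cdots$ has union $U$.
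\item[II.] The color $n$ occurs exactly once in $F_n$, and no larger number occurs.
\item[III.] For $n\geq2$, the color $n-1$ occurs in $F_n$ only at $t_{n-1}$, and it does not occur in $U_n$.
\end{itemize}

To turn colors into blocks, fix a computable injection $\nu$ which assigns an odd number $\nu(e,a)$ to each $e$ and each color $a\neq\square$. For a linear order $X$, put
\[
\la X\ra=[\om+X+\om^*]\cong\Phi+\zeta+X+\zeta+\Phi.
\]
Now fix $e$. For a colored order $F$, let $\la F\ra$ be the sum obtained by replacing each point of color $\square$ with $\la\om+\om^*\ra$ and each point of color $a\neq\square$ with $\la\nu(e,a)\ra$. We say that a point of an uncolored linear order \emph{has color $a$} if its block has exactly $\nu(e,a)$ elements.

\medskip

\textit{The search.} With oracle $0''$, we can decide whether a point of $E_e$ has an immediate successor or predecessor, whether it has a given color, and whether a closed interval is infinite. We use this oracle to run searches $n=1,2,\ldots$, each beginning when the previous one ends. Search $n$ looks for points $r<p<q<x_n$ of $E_e$ such that
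\begin{enumerate}
\item $r$ has color $n-1$ and $x_n$ has color $n$;
\item $p$ has no immediate predecessor, $q$ has no immediate successor, neither has any of the colors $\ast,0,\ldots,n$, and $[p,q]$ is infinite;
\item if $n\geq2$, there is a point $y_n$ of color $\ast$ with $x_n<y_n<x_{n-1}$.
\end{enumerate}
If these points are found, the search ends and we put $J_n=[p,q]$. This procedure is a description of $J_n$, which diverges unless search $n$ ends. Let $I_n$ be the order obtained from this description by Theorem \ref{thm:test}.

\medskip

\textit{The two sums.} Let
\[
A_e=\la F_0\ra+\sum_{n\geq1}\bigl(\la I_n\ra+\la F_n\ra\bigr)+\la U\ra.
\]
Here $\la F_0\ra$ is always present. The terms of $\la I_n\ra+\la F_n\ra$ are present exactly when search $n$ begins. The term for a point of $U$ is present exactly when the point belongs to $U_n$ for some search $n$ which begins. Next, let
\[
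B_e=\la F_0\ra+\sum_{n\geq1}\bigl(C_n+\la F_n\ra\bigr)+\la\om+\om^*\ra+\la Z\ra+\la U\ra.
\]
Here $\la F_0\ra$ and $\la U\ra$ are treated as in $A_e$, and the displayed $\la\om+\om^*\ra$ is always present. The term for a point of $Z$ is present exactly when the point belongs to $F_n$ for some search $n$ which begins. The summand $C_n$ consists of two terms. If search $n$ does not end, then all terms of $C_n+\la F_n\ra$ are absent. If it ends, then $\la F_n\ra$ is present, and we use $0''$ to decide which case of Theorem \ref{thm:test} holds for $I_n$. In case (i), $C_n$ is $\la I_n\ra$ followed by an absent term. In case (ii),
\[
C_n=[\om+1]+[1+\om^*]\cong\Phi+\zeta+(\om+\Phi+\om^*)+\zeta+\Phi.
\]
In both cases $C_n\cong\la I_n\ra$.

Both $A$ and $B$ are described sums, uniformly in $V$, and every order described in $B$ is scattered. By Theorem \ref{thm:sum}, we may regard $A$ as a computable order, and $B$ has a computably scattered computable copy.

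\begin{lem}
\label{lem:ill}
If $V$ has the Harrison type, then $A\cong B$.
\end{lem}

\begin{proof}
We show that $A_e\cong B_e$ for each $e$. Suppose first that search $n$ begins but never ends. Then $I_n\cong\om+\om^*$, and the present part of $\la Z\ra$ in $B_e$ is $\la F_n\ra$. Hence both orders are isomorphic to
\[
\la F_0\ra+\la I_1\ra+\la F_1\ra+\cdots+\la I_n\ra+\la F_n\ra+\la U_n\ra.
\]
Suppose instead that every search ends. By Property I, the only difference between the two sums, up to isomorphism, is that $A_e$ ends with $\la U\ra$ and $B_e$ ends with $\la\square+Z+U\ra$. Since $V\cong H$, we have $Z\cong\widehat V$, and therefore $\square+Z+U\cong U$ as colored orders.
\end{proof}

For the next three lemmas, assume that $E_e$ is computably scattered and that $\theta:E_e\to A$ is an isomorphism. By Theorem \ref{thm:test}, no test interval has a finite block of odd size. So the points of $A$ which have a color, in the sense defined for $e$, are exactly those in the blocks of $A_e$ which represent that color. In what follows, $\la F_n\ra$ and $\la U\ra$ denote the displayed parts of $A_e$.

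\begin{lem}
\label{lem:move}
If search $n$ ends, then $\theta(x_n)\notin\la F_n\ra$.
\end{lem}

\begin{proof}
Suppose that $\theta(x_n)\in\la F_n\ra$, and let $r,p,q$ be the other points found by search $n$. By Property II, no point of color $n-1$ lies to the left of $\la F_{n-1}\ra$. Since $r<p<q<x_n$, both $\theta(p)$ and $\theta(q)$ lie in
\[
\la F_{n-1}\ra+\la I_n\ra+\la F_n\ra.
\]
Every point of this interval outside $I_n$ either lies in a block of type $\zeta$ or has one of the colors $\ast,0,\ldots,n$. By condition 2 of the search, $\theta(p)$ and $\theta(q)$ lie in $I_n$. Thus $J_n$ embeds into $I_n$. But $J_n$ is an infinite interval of $E_e$, so it is computably scattered, and neither case of Theorem \ref{thm:test} can hold.
\end{proof}

\begin{lem}
\label{lem:ends}
Every search ends.
\end{lem}

\begin{proof}
Suppose that search $n$ begins and does not end. Then $I_n\cong\om+\om^*$. Take the preimages under $\theta$ of a point of color $n-1$ in $\la F_{n-1}\ra$, the two endpoints of $I_n$, and a point of the block for $t_n$ in $\la F_n\ra$. These satisfy conditions 1 and 2 of the search.

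If $n\geq2$, then by Properties II and III there are exactly two blocks of color $n-1$, one in $\la F_{n-1}\ra$ and one in $\la F_n\ra$. By Lemma \ref{lem:move}, $\theta(x_{n-1})$ lies in the second, which represents $t_{n-1}$. Since $t_n<u_{n-1}<t_{n-1}$ in $F_n$, condition 3 holds as well. So the search ends after all.
\end{proof}

\begin{lem}
\label{lem:well}
$V$ is not a well order.
\end{lem}

\begin{proof}
By Lemma \ref{lem:ends}, we have points $x_1>y_2>x_2>y_3>\cdots$ in $E_e$. We claim that every $\theta(x_n)$ lies in $\la U\ra$. Otherwise $\theta(x_n)\in\la F_m\ra$ for some $m$, and $m\geq n$ by Property II. The point $\theta(x_m)\leq\theta(x_n)$ has color $m$, and no point of this color lies to the left of $\la F_m\ra$. Hence $\theta(x_m)\in\la F_m\ra$, contradicting Lemma \ref{lem:move}.

It follows that the points $\theta(y_n)$ lie in a strictly descending sequence of blocks of color $\ast$ in $\la U\ra$. The blocks of this color in $\la U\ra$ are ordered like $V\cdot\om$, so $V$ is not a well order.
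\end{proof}

We can now finish the proof of Theorem \ref{thm:complete}. If $i\in S$, then Lemma \ref{lem:well} shows that no computable copy of $A$ is computably scattered. If $i\notin S$, then Lemma \ref{lem:ill} shows that some computable copy of $A$ is computably scattered. By Corollary \ref{cor:char}, $A$ is intrinsically self-embeddable if and only if $i\in S$. Since an index for $A$ is computable from $i$, the theorem is proved.

\begin{cor}
No computable infinitary sentence defines the intrinsically self-embeddable orders among the computable linear orders.
\end{cor}

\begin{proof}
The computable models of such a sentence have a hyperarithmetical index set.
\end{proof}

Theorem \ref{thm:main} produces its copy together with a $\Delta^0_2$ isomorphism. Our last corollary shows that when the given presentation is not computably scattered, there is no such bound at any hyperarithmetical level.

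\begin{cor}
There is a computable linear order $L$ which has a computable copy with no computable nontrivial self-embedding, but which is not hyperarithmetically isomorphic to any such copy.
\end{cor}

\begin{proof}
By a theorem of Kleene (see \cite{sac:90}), applying an existential quantifier over the hyperarithmetical functions to an arithmetical relation gives a $\Pi^1_1$ relation. If the corollary failed, the complement of the set in Theorem \ref{thm:complete} would therefore be $\Pi^1_1$. This is impossible for a $\Pi^1_1$-complete set.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bin:08} S.~Binns, B.~Kjos-Hanssen, M.~Lerman, J.H.~Schmerl and R.~Solomon, Self-embeddings of computable trees, \textit{Notre Dame Journal of Formal Logic} \textbf{49} (2008), 1--37; arXiv:1408.2286.

\bibitem{dow:98} R.G.~Downey, Computability theory and linear orderings, in \textit{Handbook of Recursive Mathematics, Volume 2}, Elsevier, Amsterdam, 1998, 823--976.

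\bibitem{dow:06} R.G.~Downey, C.~Jockusch and J.S.~Miller, On self-embeddings of computable linear orderings, \textit{Annals of Pure and Applied Logic} \textbf{138} (2006), 52--76.

\bibitem{dow:15} R.G.~Downey, A.M.~Kach, S.~Lempp, A.E.M.~Lewis-Pye, A.~Montalb\'an and D.D.~Turetsky, The complexity of computable categoricity, \textit{Advances in Mathematics} \textbf{268} (2015), 423--466.

\bibitem{dow:09} R.G.~Downey, B.~Kastermans and S.~Lempp, On computable self-embeddings of computable linear orderings, \textit{Journal of Symbolic Logic} \textbf{74} (2009), 1352--1366.

\bibitem{dow:99} R.G.~Downey and S.~Lempp, The proof-theoretic strength of the Dushnik--Miller Theorem for countable linear orders, in \textit{Recursion Theory and Complexity}, de Gruyter, Berlin, 1999.

\bibitem{dow:89} R.G.~Downey and M.F.~Moses, On choice sets and strongly non-trivial self-embeddings of recursive linear orders, \textit{Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik} \textbf{35} (1989), 237--246.

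\bibitem{dus:40} B.~Dushnik and E.W.~Miller, Concerning similarity transformations of linearly ordered sets, \textit{Bulletin of the American Mathematical Society} \textbf{46} (1940), 322--326.

\bibitem{gon:02} S.S.~Goncharov and J.F.~Knight, Computable structure and non-structure theorems, \textit{Algebra and Logic} \textbf{41} (2002), 351--373.

\bibitem{har:68} J.~Harrison, Recursive pseudo-well-orderings, \textit{Transactions of the American Mathematical Society} \textbf{131} (1968), 526--543.

\bibitem{har:18} M.~Harrison-Trainor, There is no classification of the decidably presentable structures, \textit{Journal of Mathematical Logic} \textbf{18} (2018), 1850010.

\bibitem{joc:91} C.G.~Jockusch Jr.\ and R.I.~Soare, Degrees of orderings not isomorphic to recursive linear orderings, \textit{Annals of Pure and Applied Logic} \textbf{52} (1991), 39--64.

\bibitem{kie:87} H.A.~Kierstead, On $\Pi_1$-automorphisms of recursive linear orders, \textit{Journal of Symbolic Logic} \textbf{52} (1987), 681--688.

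\bibitem{mos:11} M.~Moses, The block relation in computable linear orders, \textit{Notre Dame Journal of Formal Logic} \textbf{52} (2011), 289--305.

\bibitem{ng:19} K.M.~Ng and M.~Zubkov, On Kierstead's conjecture, \textit{Transactions of the American Mathematical Society} \textbf{372} (2019), 3713--3753.

\bibitem{ros:82} J.G.~Rosenstein, \textit{Linear Orderings}, Academic Press, New York, 1982.

\bibitem{sac:90} G.E.~Sacks, \textit{Higher Recursion Theory}, Springer-Verlag, Berlin, 1990.

\bibitem{soa:book} R.I.~Soare, \textit{Recursively Enumerable Sets and Degrees}, Springer-Verlag, Berlin, 1987.

\end{thebibliography}

\end{document}
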